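\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rH}{\mathrm{H}}
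\newcommand{\bp}{\mathbf{p}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Conformal blocks beyond stable curves]{Finite generation of the algebra of type A conformal blocks beyond stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra of $\fsl_r$ conformal blocks is finitely generated on every reduced pointed curve whose singularities are planar of multiplicity at most ten, or seminormal. Some restriction on the singularities is necessary: we construct a pointed union of concurrent lines in $\PP^3$ on which finite generation fails for every $r\ge2$. This gives a negative answer to a question of Belkale and Gibney.
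\end{abstract}

\maketitle

\section{Introduction}

Conformal blocks on a pointed curve can be described as sections of line bundles on a moduli stack of bundles, and this description makes sense for arbitrary singularities. Let $X=(C,\bp)$ be a connected reduced projective curve with $n\ge0$ distinct smooth marked points. Let $\cM_X$ be the stack of $\SL_r$-bundles on $C$ with a full flag at each marked point. It carries the determinant line bundle $\cL$, and a line bundle $F_{i,\lambda}$ for each marked point and each dominant weight $\lambda$. The \emph{algebra of type A conformal blocks} is
\[
	\VV_X^\dagger:=\bigoplus_{\ell\ge0,\ \vec\lambda}\rH^0\Big(\cM_X,\cL^\ell\otimes\bigotimes_{i=1}^nF_{i,\lambda^i}\Big).
\]
For stable $X$, its summands are the spaces of conformal blocks defined by representation theory (\cite[Theorem 1.7]{BF19}).

Belkale and Gibney proved that $\VV_X^\dagger$ is finitely generated for stable curves with $n=0$ (\cite[Theorem 1.1]{BG19}), and Moon and Yoo proved it for all stable pointed curves (\cite[Theorem 1.1]{MY18}). In \cite[Section 1.3]{BG19} it is asked whether finite generation holds for all singular curves. We extend the theorem of Moon and Yoo from nodes to a much larger class of singularities.

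\begin{theorem}\label{thm:main}
Suppose that each singular point of $C$ is either planar of multiplicity at most $10$, or seminormal. Then $\VV_X^\dagger$ is finitely generated for every $r\ge2$.
\end{theorem}

There is no bound on the genus, on the number of components, or on the $\delta$-invariants, and no stability is assumed. In particular, the theorem applies to all curves with ADE singularities and to all reduced plane curves of degree at most $10$.

Our second theorem shows that the answer to the general question is no.

\begin{theorem}\label{thm:counter}
There is a pointed curve $X$, consisting of $336$ concurrent lines in $\PP^3$ with one marked point on each, such that $\VV_X^\dagger$ is not finitely generated for any $r\ge2$. There is also an unpointed curve with this property, all of whose singularities have embedding dimension at most three.
\end{theorem}

\subsection{Method of proof}

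In Section \ref{sec:stacks} we remove the marked points by gluing two copies of $X$. For an unpointed curve we follow the plan of \cite{BG19}: conformal blocks should have no poles when a bundle degenerates to a torsion free sheaf, and then geometric invariant theory gives finite generation (Section \ref{sec:fg}).

On a nodal curve, poles are controlled by the factorization theorem. We replace it with a codimension estimate (Section \ref{sec:codim}): the limits of $\SL_r$-bundles that are not locally free occur in codimension at least two. Near a planar singularity, a sheaf is a matrix of power series. Its deformations are measured by a volume form, which we write in two systems of coordinates, both built from the eigenvalues of the corners of this matrix. The two resulting estimates involve an unknown colength with opposite signs. After eliminating it, we are left with an inequality between numbers of roots in non-archimedean discs. The bound on the multiplicity enters only in this last step.

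For Theorem \ref{thm:counter}, we find a bundle with a group $\mathbb G_a^6$ of automorphisms acting on nine of the flags as in Nagata's counterexample to Hilbert's fourteenth problem. We then extend powers of the invariants of this action to conformal blocks (Section \ref{sec:space}).

\subsection{Related works}

On stable curves, finite generation was proved by Wilson in types A and C for $n=0$ (\cite{Wil21}), and by Zhang and Zhou for all classical Lie algebras (\cite{ZZ26}). Like \cite{BG19} and \cite{MY18}, these papers treat nodal curves only. Our proof does not use their finite generation theorems. Rego studied limits of vector bundles on curves with planar singularities, without fixing the determinant (\cite{Reg82}).

Several tools are borrowed. The coordinates of Section \ref{ssec:GT} are the classical Gelfand--Tsetlin coordinates (\cite{GS83}, \cite{KW06}), and those in Lemma \ref{lem:three} are the Atiyah--Hitchin coordinates on based rational maps (\cite{AH88}). Bounding codimensions of families of arcs by logarithmic forms is an idea from the theory of log discrepancies (\cite{EMY03}). The linearization in Section \ref{sec:fg} is Gieseker's (\cite{Gie77}). The nine point version of Nagata's example is due to Steinberg and Mukai (\cite{Ste97}, \cite{Muk01}), and it was Mukai who related Nagata's rings to parabolic bundles.

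\subsection{Some questions}

The two theorems do not classify the singularities for which finite generation holds. In particular, we do not settle the following.

\begin{question}
Is $\VV_X^\dagger$ finitely generated for all $r$ whenever $C$ has only planar singularities?
\end{question}

The number $10$ is where our estimate stops, and we do not claim that it is optimal. It would also be good to have an irreducible counterexample.

\subsection{Notation and conventions}

We work over $\CC$ and put $G=\SL_r$. The arithmetic genus of $C$ is $g$. A singularity is \emph{planar} if it has embedding dimension two. A \emph{seminormal} singularity is formally the union of the coordinate axes in an affine space. We write $a_+=\max(a,0)$.

\section{Moduli stacks and conformal blocks}\label{sec:stacks}

\subsection{Line bundles on the moduli stack}

An object of $\cM_X$ is a rank $r$ vector bundle $E$, an isomorphism $\tau:\wedge^rE\to\cO_C$, and full flags $W_\bullet^i$ in the fibers $E|_{p^i}$. We put $\cL=\det R\Gamma(C,E)^{-1}$ and $F_{i,\omega_j}=\det(E|_{p^i}/W^i_{r-j})$. The stack $\cM_C$ is smooth and irreducible (\cite[Proposition 5.1]{BF19}), of dimension $(r^2-1)(g-1)$.

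For an irreducible component $Y$ of $C$, let $\cL_Y$ be the pull-back of the determinant line bundle for the normalization of $Y$. If $N$ is a line bundle on a subcurve $C'\subset C$, then
\begin{equation}\label{eqn:levels}
	\det R\Gamma(C',E\otimes N)^{-1}\cong\bigotimes_{Y\subset C'}\cL_Y.
\end{equation}
Indeed, $N$ and the structure sheaf of the normalization of $C'$ have a common subsheaf of finite colength, and $\tau$ trivializes $\det\rH^0(E\otimes N')$ for every sheaf $N'$ of finite length.

Pull-back to the normalization is a smooth morphism of finite type between moduli stacks. On a smooth curve, only finitely many Harder--Narasimhan strata have codimension at most one. Hence $\cM_C$ has an open substack of finite type whose complement has codimension at least two, and all our sections may be computed over it. This justifies using the K\"unneth formula and clearing denominators below.

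\subsection{Removing the marked points}

Let $\cM_X^{\mathrm{fr}}$ be the stack of $G$-bundles trivialized at the marked points, and let $\cA_X=\bigoplus_{\ell\ge0}\cA_\ell$, where $\cA_\ell=\rH^0(\cM_X^{\mathrm{fr}},\cL^\ell)$. The group $G^n$ acts rationally on $\cA_X$, and $\VV_X^\dagger=\cA_X^{U^n}$ for a maximal unipotent subgroup $U\subset G$. If $\cA_X$ is finitely generated, then so is $\VV_X^\dagger$, by the theorem of Had\v ziev and Grosshans (\cite[Theorem 9.4]{Gro97}).

\begin{lemma}\label{lem:double}
Let $n\ge1$, and let $C^\#$ be obtained by joining two copies of $C$ with a node at each marked point. If $\VV_{C^\#}^\dagger$ is finitely generated, then so are $\cA_X$ and $\VV_X^\dagger$.
\end{lemma}

\begin{proof}
We have $\cM_{C^\#}=[(\cM_X^{\mathrm{fr}}\times\cM_X^{\mathrm{fr}})/G^n]$, so $\VV_{C^\#}^\dagger=\bigoplus_\ell(\cA_\ell\otimes\cA_\ell)^{G^n}$ by \eqref{eqn:levels}. Choose finitely many homogeneous generators. Their first tensor factors lie in a finitely generated $G^n$-stable graded subalgebra $\cA'\subset\cA_X$. Then every invariant lies in $\cA'\otimes\cA_X$, and by reductivity
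\[
	\big((\cA_\ell/\cA'_\ell)\otimes\cA_\ell\big)^{G^n}=0.
\]
The involution $E\mapsto E^*$ preserves $\cL$, by \eqref{eqn:levels} and Serre duality, and it twists the action of $G^n$ by the inverse transpose. So whenever an irreducible representation occurs in $\cA_\ell$, its dual does too. Therefore $\cA_\ell/\cA_\ell'=0$.
\end{proof}

\section{A codimension estimate and its consequence}\label{sec:codim}

In this section $C$ has no marked points, and all of its singularities are planar of multiplicity at most $10$. Consider the algebraic stack of pairs $(E,\tau)$, where $E$ is torsion free of rank $r$ on each component and $\tau:\wedge^rE\to\cO_C$ is an isomorphism at the generic points. It contains $\cM_C$ as an open substack. Let $\cZ$ be the reduced closure of $\cM_C$.

\begin{proposition}\label{prop:codim}
The complement of $\cM_C$ in $\cZ$ has codimension at least two.
\end{proposition}

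\begin{corollary}\label{cor:nopole}
Let $\Delta\to\cZ$ be a morphism from the spectrum of a discrete valuation ring whose generic point maps to $\cM_C$. Then every element of $\rH^0(\cM_C,\cL^\ell)$ gives a regular section of $\det R\Gamma(E)^{-\ell}$ over $\Delta$.
\end{corollary}

\begin{proof}
The section extends to the normalization of $\cZ$, and the morphism lifts to it.
\end{proof}

\subsection{Reduction to a local statement}

Let $\cB$ be an irreducible component of $\cZ\setminus\cM_C$. Let $(E,\tau)$ be the pair at a geometric generic point of a smooth chart of $\cB$. It is defined over an algebraically closed field $k_0$ of finite transcendence degree over $\CC$.

\begin{lemma}\label{lem:limit}
The map $\tau$ is an isomorphism on the smooth locus of $C$, and $\tau^{-1}$ defines a map $\wedge^rE^*\to\cO_C$.
\end{lemma}

\begin{proof}
After a field extension, $(E,\tau)$ is the special fiber of a family $(E_\Delta,\tau_\Delta)$ with generic fiber in $\cM_C$. On the smooth locus, the divisor of $\tau_\Delta$ misses the generic fiber and contains no component of the special fiber, so it is empty. Thus $\tau_\Delta^{-1}:\wedge^rE_\Delta^*\to\cO$ is defined off finitely many closed points of the Gorenstein surface $C\times\Delta$, and it extends over them. Since $E_\Delta$ is maximal Cohen--Macaulay, $E_\Delta^*$ restricts to $E^*$.
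\end{proof}

Fix a singular point, of multiplicity $e$. Let $R$ be its complete local ring, $K$ the total ring of fractions, and $M$ the completed stalk of $E$. Embed $M$ in $K^r$ so that $\tau$ is the usual determinant. By Lemma \ref{lem:limit}, the determinants of $r$ elements of $M$ generate an ideal $J\subset R$, and those of $M^*$ generate an ideal $J^*\subset R$. If either is the unit ideal, then Cramer's rule and $M=M^{**}$ show that $M$ is free and $\tau$ is an isomorphism. This fails at some singular point, and we now work at such a point. Thus $J$ and $J^*$ lie in the maximal ideal.

Choose formal coordinates $x,y$ over $\CC$ with the line $x=0$ in general position. Then the curve has a Weierstrass equation $f\in\CC[[x]][y]$ of degree $e$, lying in $(x,y)^e$. We may also assume that restriction to $x=0$ preserves the order of the $r$-th Fitting ideal of $M$ over $k_0[[x,y]]$. As a $k_0[[x]]$-module, $M$ is free of rank $N=er$. Let $\gamma_0$ be a basis.

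We replace it with a generic basis $\gamma=\gamma_0h$, where $h$ is an $N\times N$ matrix of power series in $x$ whose coefficients are independent variables. Let $k$ be the algebraic closure of the field generated by these variables over $k_0$. Extend scalars to $k$, and write
\[
	\fo=k[[x]],\qquad\KK=k((x)),\qquad R=\fo[y]/(f),\qquad K=\KK[y]/(f).
\]
Let $v$ be the order of a Puiseux series in $\overline\KK$. A derivation $\partial\in\Der_\CC k$ acts on Puiseux series coefficientwise. It kills the roots of $f$, and
\begin{equation}\label{eqn:basic}
	v(\partial a)\ge v(a)\qquad\text{for all }a\in\overline\KK.
\end{equation}

We measure subspaces as follows. Let $T$ and $T'$ be $k$-subspaces of a finite dimensional $\KK$-vector space, each lying between two $\fo$-lattices. Put $[T:T']=\dim T/(T\cap T')-\dim T'/(T\cap T')$. For a nonzero top form $\omega$ with coefficients in $\overline\KK$, put
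\[
	\cd_\omega(T)=v\big(\omega(\text{a basis of }\Lambda)\big)+[\Lambda:T],
\]
where $\Lambda$ is any lattice. This is independent of $\Lambda$ and additive in exact sequences. Taking $\Lambda=\fo T$, we see that for linear forms $l_i$,
\begin{equation}\label{eqn:cd}
	v(l_i(T))\ge a_i\ \text{ for all }i\quad\Longrightarrow\quad\cd_{\wedge l_i}(T)\ge\sum a_i.
\end{equation}

Regard $\gamma$ as a point of $\mathbf Y=\SL_r(K)\backslash\mathrm{Isom}(\KK^N,K^r)$, a variety defined over $\CC((x))$. Let $\phi=\gamma^{-1}y\gamma$ be the matrix of $y$. The map $\gamma\mapsto\phi$ makes $\mathbf Y$ a $K^*$-torsor over a semisimple adjoint orbit $\mathbf O$ of dimension $r^2e(e-1)$. Let $\omega_{\mathbf O}$ be the Liouville form of the Kirillov--Kostant form on $\mathbf O$. Give $K$ the volume form dual to the basis $1,y,\dots,y^{e-1}$. Together they define a $\GL_N$-invariant volume form $\omega$ on $\mathbf Y$.

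The tangent space of $\mathbf Y$ at $\gamma$ is $\End_\KK(K^r)/\fsl_r(K)$. Let $\Lambda_M$ be the image of $\End_\fo(M)$ in it, and let
\[
	T=\{(\partial\gamma)\gamma^{-1}\bmod\fsl_r(K)\mid\partial\in\Der_\CC k\}.
\]
The matrix $\partial h$ can be prescribed arbitrarily, independently of $\partial|_{k_0}$. So $T$ contains $\Lambda_M$, and $T/\Lambda_M$ is spanned by the image of $\Der_\CC k_0$.

\begin{proposition}\label{prop:local}
The number $c:=\cd_\omega(T)$ is at least $3/2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:codim}, assuming Proposition \ref{prop:local}]
For the free module we have $\cd_\omega(\Lambda_{R^r})=0$. Indeed, the part of this lattice along the fiber of $\mathbf Y\to\mathbf O$ is $R$. On the quotient lattice the Kirillov--Kostant form is perfect, because the centralizer of $y$ on $R^r$ has the same dimension modulo $x$.

Write $\fsl(M)$ and $\fsl(E)$ for the traceless endomorphisms. The lattices $\End_\fo(M)$ and $\End_\fo(R^r)$ are conjugate, so their relative index is zero. Therefore $\cd_\omega(\Lambda_M)=[\fsl(M):\fsl_r(R)]$, and
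\[
	c=[\fsl(M):\fsl_r(R)]-\dim T/\Lambda_M.
\]
In particular $c$ is an integer, so $c\ge2$.

The Kodaira--Spencer map from $\Der_\CC k_0$ to first order deformations of $(E,\tau)$ has rank $\dim\cB+h^0(\fsl(E))$. If $\partial$ maps to zero in $T/\Lambda_M$, its deformation is trivial near the corresponding singular point. Locally trivial deformations form $\rH^1(\fsl(E))$. Hence
\[
	\dim\cB\le-\chi(\fsl(E))+\sum\dim T/\Lambda_M,
\]
where the sum is over the points at which $(E,\tau)$ is not a $G$-bundle. Replacing each $M$ by $R^r$ gives a $G$-bundle, so
\[
	\chi(\fsl(E))=(r^2-1)(1-g)+\sum[\fsl(M):\fsl_r(R)].
\]
Thus $\dim\cB\le\dim\cM_C-\sum c\le\dim\cM_C-2$.
\end{proof}

The rest of this section proves Proposition \ref{prop:local}.

\subsection{Gelfand--Tsetlin coordinates}\label{ssec:GT}

Since $f(\phi)=0$, the matrix $Q=f(y)(y-\phi)^{-1}$ has entries in $\fo[y]$. Since $\det(y-\phi)=f^r$, Jacobi's formula shows that its $j\times j$ minors are divisible by $f^{(j-r)_+}$. We call the quotients \emph{normalized minors}. For $0<j<N$, let $A_j$ be the normalized minor with rows and columns $1,\dots,j$. Let $B_j$ be obtained by using column $j+1$ in place of column $j$, and $C_j$ by using row $j+1$ in place of row $j$. Put $A_j=1$ for $j\le0$ and for $j\ge N$.

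Let $\phi^{(j)}$ be $\phi$ with its first $j$ rows and columns deleted. Then
\[
	\det(y-\phi^{(j)})=f^{(r-j)_+}A_j.
\]
So $A_j$ is monic, of degree $j(e-1)$ for $j\le r$ and of degree $N-j$ for $j\ge r$. These degrees add up to $\frac12\dim\mathbf O$. The polynomials $B_j$ and $C_j$ have smaller degree than $A_j$, and the Desnanot--Jacobi identity gives
\begin{equation}\label{eqn:DJ}
	B_jC_j\equiv-f^{\delta_{jr}}A_{j-1}A_{j+1}\pmod{A_j}.
\end{equation}

A \emph{disc of depth} $t\ge0$ is a set $D(a,t)=\{b\in\overline\KK\mid v(b-a)\ge t\}$ with $v(a)\ge0$. It defines the Gauss valuation $v_D(\sum c_i(y-a)^i)=\min(v(c_i)+it)$. We call a Puiseux series \emph{old} if its coefficients lie in $k_0$, and a disc \emph{old} if it contains an old series.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item If $D$ is old, then $v_D(A_j)$ is the minimum of $v_D$ over all normalized $j\times j$ minors.
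\item No root of $\prod_jA_j$ is old. A disc that is not old contains at most one root of $\prod_jA_j$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=h^{-1}Q_0h$, where $Q_0$ is defined over $k_0$. By continuity we may assume that $D=D(a,t)$ with $a$ old and $t$ rational. Substitute $y=a+x^tz$, and take the lowest power of $x$ occurring in any normalized $j\times j$ minor of $Q_0$. By the Cauchy--Binet formula, its coefficient in $A_j$ has the form
\begin{equation}\label{eqn:initial}
	\sum_{I,I'}\xi_I\,\xi'_{I'}\,c_{II'}(z),\qquad c_{II'}\in k_0[z]\text{ not all zero}.
\end{equation}
Here $\xi$ and $\xi'$ are the Pl\"ucker coordinates of the first $j$ rows of $h(0)^{-1}$ and of the first $j$ columns of $h(0)$. As $j$ varies, these rows and columns define a generic point of $\Fl_N\times\Fl_N$ over $k_0$. So \eqref{eqn:initial} is nonzero, which proves (1).

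The product of the forms \eqref{eqn:initial} over all $j$ defines a divisor on $\Fl_N\times\Fl_N\times\mathbb A^1$, of degree one in each set of Pl\"ucker coordinates. A multiple component has degree zero in all of them, so it is of the form $z=\text{constant}$. Thus every multiple root of this product lies in $k_0$.

For any old $a$, the matrix $Q_0(a)$ has rank at least $r$, and $a-\phi$ has rank at least $N-r$. So some normalized $j\times j$ minor of $Q_0$ is nonzero at $a$, and the same expansion gives $A_j(a)\ne0$. Hence each root can be written as $a+z_0x^t+\cdots$ with $a$ old and $z_0\notin k_0$. By the previous paragraph, this root is simple and no other root begins in the same way. This proves (2).
\end{proof}

Let $\Omega$ be the set of roots of $\prod_jA_j$. For a root $w$ of $A_j$, put $u_w=B_j(w)$. It is nonzero by \eqref{eqn:DJ} and Lemma \ref{lem:generic}. We regard $w$ and $u_w$ as algebraic functions on $\mathbf O$ near $\phi$.

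\begin{lemma}\label{lem:GT}
$\omega_{\mathbf O}=\pm\bigwedge_{w\in\Omega}dw\wedge d\log u_w$.
\end{lemma}

\begin{proof}
A root $w$ of $A_j$ is a simple eigenvalue of $\phi^{(j)}$. Its Hamiltonian flow is conjugation by $\exp(t\pi_w)$, where $\pi_w$ is the spectral projector of $\phi^{(j)}$. This flow fixes $\phi^{(i)}$ for $i\ge j$, and it fixes the upper left $j\times j$ block of $Q$. So it fixes every $A_i$, and every $B_i$ with $i\ne j$.

Let $b=(\phi_{j,j+1},\dots,\phi_{jN})$. By Jacobi's formula, $f^{(r-j)_+}B_j$ is, up to sign, the first entry of $b\cdot\mathrm{adj}(y-\phi^{(j)})$. At a root $w'$ of $A_j$ the adjugate is a multiple of $\pi_{w'}$, and the flow takes $b$ to $b\exp(-t\pi_w)$. Thus $\{w,w'\}=0$ and $\{w,\log u_{w'}\}=\pm\delta_{ww'}$ for all $w,w'\in\Omega$. The matrix of Poisson brackets of these $\dim\mathbf O$ functions therefore has Pfaffian $\pm1$.
\end{proof}

\subsection{Two lower bounds}

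Write $A=A_r$ and $B=B_r$. Let $m_1,\dots,m_N$ be the basis $\gamma$ of $M$. Since $Q\phi\equiv yQ\pmod f$, the rule $m_j\mapsto Q_{ij}\bmod f$ defines an element $m_i^*\in M^*$. Put
\begin{align*}
	p&=\det(m_1,\dots,m_r),&p'&=\det(m_1,\dots,m_{r-1},m_{r+1}),\\
	q&=\det(m_1^*,\dots,m_r^*),&q'&=\det(m_1^*,\dots,m_{r-1}^*,m_{r+1}^*).
\end{align*}
These are $K$-valued functions on $\mathbf Y$, and at our point $p,p'\in J$ and $q,q'\in J^*$. Modulo $f$,
\begin{equation}\label{eqn:factor}
	A\equiv qp,\qquad B\equiv qp',\qquad C_r\equiv q'p.
\end{equation}
By Lemma \ref{lem:generic}, $p$ and $q$ are invertible in $K$. For a $K$-valued function such as $p$, let $[dp]$ be the wedge product of the differentials of its $e$ coefficients. Then
\[
	\omega=\pm\omega_{\mathbf O}\wedge[dp]/\Nm(p).
\]
Let $\fb=(p,p',q)\subset R$, and let $l$ be its colength.

Choose a set $S$ of $e$ roots of $A$ as follows. Go through the roots of $f$ one by one, and for each take a nearest root of $A$ not yet taken. This is possible because $\deg A=r(e-1)\ge e$. We attach the following numbers to a disc $D$:
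\begin{itemize}
\item $n_j$ is the number of roots of $A_j$ in $D$, and $n=n_r$;
\item $s_i=n_{r+i}+n_{r-i}$ for $i\ge0$, and $s=\sum_{i\ge1}s_i$;
\item $m$ is the number of roots of $f$ in $D$, and $\sigma=|S\cap D|$;
\item $\epsilon=1$ if $m=0$, and $\epsilon=0$ otherwise.
\end{itemize}
By the choice of $S$,
\begin{equation}\label{eqn:sigma}
	\min(n,m)\le\sigma\le\min(n,e).
\end{equation}

For a function $\Phi$ of discs, put $\int\Phi=\int_0^\infty\sum_{D\text{ of depth }t}\Phi(D)\,dt$. For integral $a$ and $b$, the number $v(a-b)$ is the integral of the indicator function of $\{D\mid a,b\in D\}$. For instance, $v(\Res(f,A))=\int mn$.

Let $\Omega'\subset\Omega$. Order it, and subtract from each of its elements the nearest series among the earlier elements and the roots of $f$. This does not change $\bigwedge_{\Omega'}dw$, and the valuations of the differences add up to
\begin{equation}\label{eqn:cluster}
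	\int\big(|\Omega'\cap D|-\epsilon\big)_+.
\end{equation}
By \eqref{eqn:basic} and \eqref{eqn:cd}, a factor $\bigwedge_{\Omega'}dw\wedge d\log u_w$ of the volume form therefore contributes at least \eqref{eqn:cluster} to $c$.

\begin{lemma}\label{lem:first}
$c\ge-l+\int(n+s-\epsilon)_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:GT}, the image of $T$ in the tangent space of $\mathbf O$ contributes at least $\int(n+s-\epsilon)_+$. A vector of $T$ tangent to the fiber is given by some $u\in K$, and for it $(\partial p,\partial p',\partial q)=(up,up',-uq)$. As $\partial R\subset R$, we get $u\in(R:\fb)$. Finally $[(R:\fb):R]=l$, because $R$ is Gorenstein.
\end{proof}

For the second bound, we use $p,p',q$ as coordinates. Write $A=A'A''$, where $A'=\prod_{w\in S}(y-w)$. We claim that
\begin{equation}\label{eqn:chart}
	\omega=\pm\frac{\Nm(q)\Res(A',A'')}{\Res(f,A'')^2\prod_{w\in S}B(w)}\,[dp]\wedge[dp']\wedge[dq]\wedge\bigwedge_{w\in\Omega\setminus S}dw\wedge d\log u_w.
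\end{equation}
To check this, work modulo $dw$ and $du_w$ for $w\notin S$. Let $V_S$ be the Vandermonde determinant of $S$, and let bars denote classes modulo $f$. Then
\[
	[d\bar A]=\pm\Res(f,A'')V_S\bigwedge_{S}dw.
\]
Now work modulo $dw$ for $w\in S$ as well. Then $dB=A''\beta$ with $\deg\beta<e$, so
\[
	[d\bar B]=\pm\Res(f,A'')[\beta],\qquad\bigwedge_Sdu_w=\pm\Res(A',A'')V_S[\beta].
\]
Finally, \eqref{eqn:factor} gives $[d\bar A]\wedge[d\bar B]\wedge[dp]/\Nm(p)=\pm\Nm(q)[dp]\wedge[dp']\wedge[dq]$. Substituting these into Lemma \ref{lem:GT} proves \eqref{eqn:chart}. In particular, $(p,p',q):\mathbf Y\to K^3$ is smooth at $\gamma$.

\begin{lemma}\label{lem:three}
Let $y_0$ be a root of $f$. The triples $(\partial p,\partial p',\partial q)$ form a subspace of $R^3$ of codimension at least $2l+v(p(y_0))$.
\end{lemma}

\begin{proof}
Represent $p$ and $q$ by polynomials of degree less than $e$, and put $P=p+f$. The pairs $(\partial p,\partial q)$ span $K^2$ over $\KK$, so the coefficients of $p$ and $q$ are algebraically independent over $\CC((x))$. Thus $P$ has simple roots and is prime to $q$. Cancelling two Vandermonde determinants gives
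\[
	[dp]\wedge[dq]=\pm\Res(P,q)\bigwedge_{P(z)=0}dz\wedge d\log q(z).
\]
Put $l'=v(\Res(P,q))$. We have $v(\partial z)\ge v(z-y_0)$. By \eqref{eqn:cd}, the pairs $(\partial p,\partial q)$ have codimension at least $l'+v(p(y_0))$ in $R^2$.

Now consider only the derivations that kill $p$ and $q$. Regard $\fb$ as an ideal of $k[[x,y]]$. It contains the complete intersection $\mathfrak i=(P,q)$, whose colength is at most $l'$. The linked ideal $\fb'=(\mathfrak i:\fb)$ has colength at most $l'-l$, and $\fb=(\mathfrak i:\fb')$. The punctual Hilbert scheme of length $j\ge1$ in the plane has dimension $j-1$ (\cite{Bri77}). So $\fb'$ is defined over a field of transcendence degree at most $l'-l$, and killing this field imposes at most $l'-l$ linear conditions on $\partial$.

A derivation satisfying these conditions preserves $\mathfrak i$ and $\fb'$, hence $\fb$, and so $\partial p'\in\fb$. Therefore the elements $\partial p'$ with $\partial p=\partial q=0$ have codimension at least $l-(l'-l)$ in $R$. Adding the two bounds proves the lemma.
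\end{proof}

Since $e\le10$, the discs with $m\ge6$ are nested. Fix a root $y_0$ of $f$ lying in all of them. Put $\eta(D)=1$ if $y_0\in D$, and $\eta(D)=0$ otherwise.

\begin{lemma}\label{lem:Phi}
We have $3c\ge\int\Phi$, where
\[
	\Phi=(n-\sigma)\big(\sigma-\tfrac32m\big)+\tfrac12\eta n-\tfrac12\sigma s_1+(n-\sigma+s-\epsilon)_++2(n+s-\epsilon)_+.
\]
\end{lemma}

\begin{proof}
Put $\kappa=v(p(y_0))+v(\Nm q)-\sum_{w\in S}v(B(w))$. By \eqref{eqn:chart}, Lemma \ref{lem:three} and \eqref{eqn:cluster},
\[
	c\ge2l+\kappa+\int\Big((n-\sigma)(\sigma-2m)+(n-\sigma+s-\epsilon)_+\Big).
\]
Adding twice the inequality of Lemma \ref{lem:first} eliminates $l$. The whole argument also applies with rows and columns exchanged, that is, to $C_j$ and $(q,q',p)$. It gives the same lower bound for $3c$, with $\kappa$ replaced by $\kappa'=v(q(y_0))+v(\Nm p)-\sum_{w\in S}v(C_r(w))$. By \eqref{eqn:factor} and \eqref{eqn:DJ},
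\[
	\kappa+\kappa'=\int\big(\eta n+mn-\sigma(m+s_1)\big).
\]
The average of the two bounds is the assertion.
\end{proof}

\subsection{Counting roots in discs}

Let $\cT$ be the set of old discs with $n\ge1$. By Lemma \ref{lem:generic}, it is a finite tree of finite length. Outside $\cT$ we have $\Phi\ge0$: either $n=0$, or the disc is not old and has $n=1$ and $m=s=0$. Put $\theta_i=s_{i+1}-s_i+m$ for $i\ge0$.

\begin{lemma}\label{lem:tree}
$\int_\cT(n-\sigma)\theta_0\ge0$, and $\int_\cT(n-6i)_+\theta_i\ge0$ for $i\ge1$.
\end{lemma}

\begin{proof}
For $D\in\cT$, let $\alpha_1\le\dots\le\alpha_N$ be the valuations of the elementary divisors of $Q$ with respect to $v_D$. They lie in $[0,v_D(f)]$, since $Q$ and $fQ^{-1}$ are integral. Put $\alpha_j=0$ for $j\le0$, and $\alpha_j=v_D(f)$ for $j>N$. By Lemma \ref{lem:generic},
\[
	\sum_{j'\le j}\alpha_{j'}=v_D(A_j)+(j-r)_+v_D(f).
\]
Moreover $v_D(A_j)$ and $v_D(f)$ are the integrals of $n_j$ and $m$ along the path of discs containing $D$. So the integral of $\theta_i$ along this path is $\alpha_{r+i+1}-\alpha_{r-i}\ge0$.

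Each of the weights $n-\sigma$ and $(n-6i)_+$ is nonnegative, and its value on a disc is at least the sum of its values on any disjoint subdiscs. On $\cT$, such a function is a nonnegative combination of the indicator functions of these paths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Lemmas \ref{lem:Phi} and \ref{lem:tree}, $3c\ge\int_\cT\Psi$, where
\[
	\Psi=\Phi-\tfrac12(n-\sigma)\theta_0-\tfrac12\sum_{i\ge1}(n-6i)_+\theta_i.
\]
Drop the two signs $(\ )_+$ in $\Phi$, and recall that $s_0=2n$. For each $i\ge1$, the coefficient of $s_i$ becomes
\[
	3-\tfrac12\big((n-6i+6)_+-(n-6i)_+\big)\ge0.
\]
Writing $L(n)=\sum_{i\ge1}(n-6i)_+$, we obtain
\begin{equation}\label{eqn:Psi}
	\Psi\ge(n-\sigma)(n+\sigma+1-2m)+2n-3\epsilon+\tfrac12\eta n-\tfrac12mL(n).
\end{equation}
The first term is $2\sum_{i=\sigma+1}^n(i-m)$. By \eqref{eqn:sigma} and $e\le10$, it is at least $(n-10)_+(n-9)$. Define
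\[
	\psi(n)=(n-10)_+(n-9)+\tfrac52n-5L(n).
\]
Then $\psi(n)=\frac52n$ for $n\le6$, and $\psi(n)=30-\frac52n$ for $6\le n\le10$. Its values at $11,12,13$ are $\frac92,6,\frac92$. Since
\[
	L(n)=\max_{j\ge0}\big(j(n-3)-3j^2\big)\le\tfrac1{12}(n-3)^2,
\]
we have $\psi(n)\ge\frac7{12}(n-12)^2+\frac94>\frac92$ for $n\ge14$. Hence $\psi(1)>0$, and $\psi(n)\ge\frac92$ for all $n\ge2$.

Now $\Psi\ge0$ on all of $\cT$:
\begin{itemize}
\item If $y_0\in D$, then $\Psi\ge\psi(n)$ by \eqref{eqn:Psi}.
\item If $y_0\notin D$ and $m\ge1$, then $m\le5$, so $\Psi\ge\frac12\psi(n)$.
\item If $m=0$ and $n\ge2$, then $\Psi\ge2n-3$.
\item If $m=0$ and $n=1$, then the definition gives $\Psi\ge2s-\frac12s_1$.
\end{itemize}

Finally, consider the discs $D(0,t)$ with $0<t\le1$. They contain every root of $f$, because $f\in(x,y)^e$. The matrix $y-\phi$ presents $M$ over $k[[x,y]]$, so the $r\times r$ minors of $Q$ generate the $r$-th Fitting ideal $\fa$ of $M$. Modulo $f$ these minors lie in $JJ^*$, so $\fa$ has order $\nu\ge2$. By our choice of $x$ and Lemma \ref{lem:generic}, $v_{D(0,t)}(A)=\nu t$. Thus $n=\nu$ on these discs, and $3c\ge\psi(\nu)\ge\frac92$.
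\end{proof}

\section{Finite generation}\label{sec:fg}

Until the last subsection, $C$ is as in Section \ref{sec:codim}. Let $Y_1,\dots,Y_b$ be its components.

\subsection{Semistable limits}

Choose an effective divisor $H$ in the smooth locus, with degrees $d_j\ge2g+b$ on the $Y_j$. Consider the locus in $\cM_C$ where $E(H)$ is globally generated and $\rH^1(E(H))=0$. We take $H$ so positive that this locus contains the trivial bundle and has complement of codimension at least two.

Let $V$ be a vector space of dimension $r(\sum d_j+1-g)$. Let $\bS$ be the smooth irreducible variety of such bundles together with an isomorphism $V\to\rH^0(E(H))$. By \eqref{eqn:levels}, a basis of $\det V$ trivializes $\cL$ on $\bS$. So $\rH^0(\cM_C,\cL^\ell)$ is the space of $\SL(V)$-invariant functions on $\bS$ of weight $\ell\dim V$ under scalars. The map $\tau$ defines a $\GL(V)$-equivariant morphism
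\[
	\pi:\bS\to\mathbf P:=\Hom\big(\wedge^rV,\rH^0(\cO_C(rH))\big).
\]
A point of $\mathbf P$ is \emph{semistable} if some homogeneous $\SL(V)$-invariant of positive degree is nonzero at it.

\begin{lemma}\label{lem:ss}
Let $k\supset\CC$ be algebraically closed, and let $z\in\bS\big(k((t))\big)$. Suppose that $\pi(z)$ is integral, with semistable reduction. Then every element of $\VV_C^\dagger$ takes a value in $k[[t]]$ at $z$.
\end{lemma}

\begin{proof}
Extend the bundle $E_z(H)$ to $C\times\operatorname{Spec}k[[t]]$ by the sheaf generated by $V$, and let $F$ be the reflexive hull. It is Cohen--Macaulay, so its special fiber $F_0$ is torsion free. Since $\pi(z)$ is integral, $\tau$ extends to $\wedge^rF\to\cO(rH)$. We write $V$ also for $V\otimes k$. Let $\tau_j$ be the alternating form on $V$ obtained by restricting the reduction of $\pi(z)$ to $Y_j$.

\textsf{Step 1.} We claim that $\tau_j$ is nonzero on every subspace $V'\subset V$ of codimension at most $g$.

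If $\tau_i\ne0$, then $V$ generates a rank $r$ bundle of degree at most $rd_i$ on the normalization of $Y_i$. Such a bundle has at most $r(d_i+1)$ independent sections. So in all cases the radical of $\tau_i$ has codimension at most $r(d_i+1)$. Let $V''$ be the intersection of $V'$ with the radicals of all $\tau_i$, $i\ne j$. Then
\[
	\dim V''\ge r(d_j-g-b+2)-g>(r-1)g.
\]
Give the weights $1,0,-(r-1)$ to $V''$, $V'/V''$, $V/V'$. The sum of all weights is positive. If $\tau_j$ vanished on $V'$, then every nonzero coordinate of every $\tau_i$ in an adapted basis would have weight at most zero. This contradicts semistability, by the Hilbert--Mumford criterion.

\textsf{Step 2.} By Step 1, every $\tau_j$ is nonzero, so $(F(-H),\tau)$ is a family in $\cZ$. Suppose that $\rH^1(F_0)\ne0$. Then there is a map $F_0\to\omega_C$ that is nonzero at the generic point of some $Y_j$. The kernel of $V\to\rH^0(\omega_C)$ then contradicts Step 1. Also $V\to\rH^0(F_0)$ is injective, since a kernel would destabilize the reduction of $\pi(z)$. Comparing Euler characteristics, we get $R\Gamma(F)\cong V\otimes k[[t]]$.

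As in Lemma \ref{lem:limit}, $\tau$ is an isomorphism along $H$. So a basis of $\det V$ generates $\det R\Gamma(F(-H))$, and Corollary \ref{cor:nopole} applies.
\end{proof}

\subsection{The unpointed case}

\begin{theorem}\label{thm:unpointed}
If all singularities of $C$ are planar of multiplicity at most $10$, then $\VV_C^\dagger$ is finitely generated.
\end{theorem}

\begin{proof}
The subalgebra $\mathbf B=\pi^*\CC[\mathbf P]^{\SL(V)}\subset\VV_C^\dagger$ is finitely generated. Choose $h^0(\cO(H))$ smooth points imposing independent conditions on $\rH^0(\cO(H))$. Evaluating an element of $\mathbf P$ at these points gives alternating $r$-forms on $V$, and their exterior product is an invariant that is nonzero at the trivial bundle. So the generic point of $\bS$ has semistable image.

Consider a discrete valuation $v$ of $\CC(\bS)$ that is nonnegative on $\mathbf B$. It defines a point $z\in\bS\big(k((t))\big)$ over the generic point. By semistable reduction (\cite[Lemma 5.3]{Mum77}), after a finite extension there are $a\in\SL(V)\big(k((t))\big)$ and a scalar $\lambda$ such that $\lambda az$ satisfies the hypothesis of Lemma \ref{lem:ss}. Some element of $\mathbf B$ of positive weight is a unit at $\lambda az$ and is integral at $z$. Thus $v(\lambda)\le0$. For $\varphi\in\rH^0(\cM_C,\cL^\ell)$, it follows that
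\[
	\varphi(z)=\lambda^{-\ell\dim V}\varphi(\lambda az)
\]
is integral. Therefore $\VV_C^\dagger$ lies in the integral closure of $\mathbf B$ in $\CC(\bS)$, which is a finite $\mathbf B$-module.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that all singularities are planar of multiplicity at most $10$. Doubling adds only nodes, so $\cA_X$ is finitely generated by Theorem \ref{thm:unpointed} and Lemma \ref{lem:double}.

In general, normalize $C$ at its seminormal singular points and mark their preimages as well. Let $X_1,X_2,\dots$ be the connected components. A bundle on $C$, trivialized at the marked points and at these singular points, is the same as an object of $\prod_j\cM_{X_j}^{\mathrm{fr}}$. By \eqref{eqn:levels}, $\cA_X$ is the ring of invariants of a power of $G$ in the Segre product of the $\cA_{X_j}$. Hence $\cA_X$ is finitely generated, and so is $\VV_X^\dagger=\cA_X^{U^n}$.\qed

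\section{Space curve case}\label{sec:space}

We use the following theorem.

\begin{theorem}[\cite{Ste97}, \cite{Muk01}]\label{thm:Nagata}
Let $(c_i)\in\CC^9$ act on $\CC[u_1,v_1,\dots,u_9,v_9]$ by $u_i\mapsto u_i$ and $v_i\mapsto v_i+c_iu_i$. For a very general subspace $\Gamma\subset\CC^9$ of codimension three, $\CC[u,v]^\Gamma$ is not finitely generated.
\end{theorem}

\subsection{The curve}

Take nine lines $L_1,\dots,L_9$ through the origin $o\in\mathbb A^3\subset\PP^3$, and three planes containing each $L_i$. All choices are very general. Let $f_i$ be the cubic form defining the three planes through $L_i$. Let $C_0$ be the union of the three coordinate axes and the $324$ lines in which two planes belonging to different $L_i$ meet. Put
\[
	C=C_0\cup L_1\cup\dots\cup L_9,
\]
and let $X$ be $C$ marked at its $336$ points at infinity. Write $p^i$ for the marked point of $L_i$. Each of the $27$ planes contains one $L_i$ and exactly $24$ lines of $C_0$.

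The form $P_i=\prod_{j\ne i}f_j$ has degree $24$ and vanishes on $L_j$ for $j\ne i$. Choose a linear coordinate $t_i$ on $L_i$ with $P_i|_{L_i}=t_i^{24}$. Let $I$ be the ideal of $C_0$ in $\mathbb A^3$.

\begin{lemma}\label{lem:ideal}
The homogeneous ideal $I$ is zero in degrees below $24$. In degree $24$ it is $\{\sum c_iP_i\mid(c_i)\in\Gamma\}$, for a subspace $\Gamma\subset\CC^9$ such that $\CC[u,v]^\Gamma$ is not finitely generated.
\end{lemma}

\begin{proof}
A form in $I$ of degree below $24$ vanishes on all $27$ planes, so it is zero. From a form in $I$ of degree $24$, subtract a combination of the $P_i$ so that it vanishes on every $L_i$. The difference vanishes on $25$ lines in each plane, so it is zero too. Conversely, $\sum c_iP_i$ vanishes on the $324$ lines. It vanishes on the coordinate axes if and only if $\sum_ic_i/f_i(\mathbf e)=0$ for the three coordinate vectors $\mathbf e$. The $27$ numbers $f_i(\mathbf e)$ are very general, so Theorem \ref{thm:Nagata} applies.
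\end{proof}

Let $N=\cO_C(12\sum_{i=1}^9p^i)$ and
\[
	E_0=N\oplus\cO^{r-2}\oplus N^{-1}.
\]
This bundle is trivial on $C_0$. On $L_i$, let $\varepsilon_1,\dots,\varepsilon_r$ be its standard frame over the affine part. Its frame at $p^i$ is
\begin{equation}\label{eqn:frame}
	(t_i^{12}\varepsilon_1,\ \varepsilon_2,\ \dots,\ \varepsilon_{r-1},\ t_i^{-12}\varepsilon_r).
\end{equation}
For $(c_i)\in\Gamma$, the form $\sum c_iP_i$ is a section of $\Hom(N^{-1},N)$. So $\Gamma$ acts on $E_0$ by unipotent automorphisms. They are trivial over $C_0$. At $p^i$ they act by $v_i\mapsto v_i+c_iu_i$, where $v_i$ and $u_i$ are the first and last coordinates in the frame \eqref{eqn:frame}.

\subsection{Auxiliary sections}

We will use sections of the line bundles $\bigotimes_Y\cL_Y^{\ell_Y}\otimes\bigotimes F_{i,\lambda^i}$, and we call $\ell_Y$ the \emph{level} on the line $Y$. By \eqref{eqn:levels}, such a section belongs to $\VV_X^\dagger$ when all its levels are equal. We call it \emph{neutral} if its weights at $p^1,\dots,p^9$ are zero.

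For example, let $\vartheta_Y$ be the canonical section of $\det R\Gamma(Y,E(-1))^{-1}$. It is neutral, has level one on $Y$ and zero elsewhere, and is nonzero exactly when $E|_Y$ is trivial. The next lemma is what allows us to make levels equal.

\begin{lemma}\label{lem:balance}
There is a neutral section $\zeta$, of level $3$ on every $L_i$ and of level at most $2$ on every line of $C_0$, that is nonzero at $E_0$ for general flags on $C_0$.
\end{lemma}

\begin{proof}
On a union of $25$ distinct coplanar lines, a line bundle with degrees $-1,0,\dots,23$ in some order has no cohomology. Indeed, remove the line of largest degree. The kernel of restriction to the other lines is $\cO_{\PP^1}(-1)$, and we continue by induction.

Let $\Pi$ be one of the $27$ planes, containing the lines $L_i,Y_1,\dots,Y_{24}$. On their union, choose a line bundle $N'$ of degree $11$ on $L_i$ and of degree $j-1$ on $Y_j$. Let $E_\Pi\subset E\otimes N'$ consist of the sections whose value at the marked point of $Y_j$ lies in $W_1$ for $j\le12$, and in $W_{r-1}$ for $j>12$.

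Take $E=E_0$, with $W_1$ the fiber of $N^{-1}$ and $W_{r-1}$ the fiber of $\cO^{r-2}\oplus N^{-1}$. Then $E_\Pi$ is a sum of line bundles with the degrees
\[
	(23;\,-1,\dots,22),\qquad(11;\,-1,\dots,10,12,\dots,23),\qquad(-1;\,0,\dots,23).
\]
So it has no cohomology. The canonical section of $\det R\Gamma(E_\Pi)^{-1}$ is therefore nonzero at $E_0$ for general flags. It is neutral, and by \eqref{eqn:levels} it has level one on the lines in $\Pi$ and zero elsewhere. Let $\zeta$ be the product of these sections over the $27$ planes.
\end{proof}

Fix general flags for $E_0$ at the marked points of $C_0$. At each $p^i$, let $W_2$ be the span of the first and last vectors of \eqref{eqn:frame}, fix the larger subspaces, and let $W_1\subset W_2$ vary. This defines $\iota:(\PP^1)^9\to\cM_X$. Since $\Gamma$ acts by automorphisms of $E_0$ and has no nontrivial characters, pull-back gives a ring homomorphism
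\[
	\iota^*:\VV_X^\dagger\to\CC[u,v]^\Gamma.
\]
Neutral sections pull back to constants.

\subsection{Extension of invariants}

\begin{proposition}\label{prop:extend}
If $\varphi\in\CC[u,v]^\Gamma$ is homogeneous in each pair $(u_i,v_i)$, then $\varphi^r$ is in the image of $\iota^*$.
\end{proposition}

\begin{proof}
\textsf{Step 1.} We construct a frame along $C_0$. Where $E$ is trivial on all lines of $C_0$, the flags on the three coordinate axes can be transported to flags $W,W',W''$ in $E|_o$. Let $\cU_1\subset\cM_X$ be the open substack where, in addition, $W$ and $W'$ are opposite and the lines $W_j\cap W'_{r+1-j}$ and $W_1''$ form a projective frame. These conditions are the nonvanishing of certain determinants. After clearing denominators with the $\vartheta_Y$, we see that $\cU_1$ is the nonvanishing locus of a neutral section $\zeta_1$ of level zero on every $L_i$.

Over $\cU_1$ we obtain a unimodular frame of $E|_o$, well defined up to $\mu_r$. After multiplying by a fixed element of $G$, it is the standard frame along $\iota$.

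Bundles on $C_0$ that are trivial on each line and framed at $o$ are parametrized by
\[
	\Big(\prod_{Y\subset C_0}G_1(\widehat\cO_{Y,o})\Big)\Big/G_1(\widehat\cO_{C_0,o}),
\]
where $G_1$ denotes the kernel of evaluation at $o$. Working modulo the conductor, we see that this is a homogeneous space of a unipotent algebraic group, so it is affine. Hence the frame of the universal bundle extends to a unimodular frame on the formal neighborhood of $o$ in $C_0$. Fix one such extension that is standard at the trivial bundle.

Over $\cU_1$ we now have a formal frame along $C_0$, up to $\mu_r$. Locally on $\cU_1$ it lifts to a unimodular formal frame $\varepsilon_1,\dots,\varepsilon_r$ on $C$. The lift is unique up to $\mu_r$ and matrices congruent to $1$ modulo $I$.

\textsf{Step 2.} Let $E_i$ be the modification of $E|_{L_i}$ at $o$ that has \eqref{eqn:frame} as a local basis. By Lemma \ref{lem:ideal}, a matrix congruent to $1$ modulo $I$ is congruent to $1$ modulo $t_i^{24}$ on $L_i$. In the basis \eqref{eqn:frame}, its $(1,r)$ entry is divided by $t_i^{24}$, and every other entry by at most $t_i^{12}$. So $E_i$ is independent of the lift, and the frames of the nine fibers $E_i|_o$ are well defined up to $\mu_r\times\Gamma$.

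The frame $\varepsilon$ identifies $\det R\Gamma(E_i(-1))^{-1}$ with $\cL_{L_i}$. This identification is independent of the choices, because unipotent groups have no nontrivial characters and the modification preserves the degree. So the locus $\cU_2\subset\cU_1$ where all $E_i$ are trivial is the nonvanishing locus of a section of $\bigotimes_i\cL_{L_i}$. Multiplying by a power of $\zeta_1$, we get a neutral section $\zeta_2$ on $\cM_X$, of level one on every $L_i$, whose nonvanishing locus is $\cU_2$. For $E_0$, \eqref{eqn:frame} is a global frame of $E_i$. Thus $\iota$ maps into $\cU_2$.

\textsf{Step 3.} Over $\cU_2$ we have $E|_{p^i}=E_i|_{p^i}\cong E_i|_o$. So the nine fibers $E|_{p^i}$ are framed up to $\mu_r\times\Gamma$. Evaluate $\varphi^r$ on the first and last coordinates of the lines $W_1\subset E|_{p^i}$. Since $\varphi^r$ is invariant under $\mu_r\times\Gamma$, this gives a section $\widetilde\varphi$ over $\cU_2$, of level zero on all lines, with $\iota^*\widetilde\varphi=\varphi^r$.

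For $a\gg0$, the section $\zeta_2^a\widetilde\varphi$ extends to $\cM_X$, and it has level $a$ on every $L_i$. For $a'\gg a$, Lemma \ref{lem:balance} shows that $\zeta^{a'}\zeta_2^a\widetilde\varphi$ has level $a+3a'$ on every $L_i$ and smaller level on every line $Y\subset C_0$. Multiplying by powers of these $\vartheta_Y$ makes all levels equal, which gives an element of $\VV_X^\dagger$. All the multipliers pull back under $\iota$ to nonzero constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Proposition \ref{prop:extend}, $\CC[u,v]^\Gamma$ is integral over $\iota^*\VV_X^\dagger$. Suppose that $\VV_X^\dagger$ is finitely generated. Then the integral closure of $\iota^*\VV_X^\dagger$ in $\CC(u,v)$ is a finite module over it. So $\CC[u,v]^\Gamma$ is finitely generated, contradicting Lemma \ref{lem:ideal}.

By Lemma \ref{lem:double}, $\VV_{C^\#}^\dagger$ is not finitely generated either. The singularities of the unpointed curve $C^\#$ are nodes and two copies of the singularity of $C\subset\PP^3$ at $o$.
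\end{proof}

\end{document}
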